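\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\setlist{nosep}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Ex}{\mathbb E}
\newcommand{\adw}{\operatorname{adw}}
\newcommand{\nw}{\operatorname{normw}}
\newcommand{\lw}{\operatorname{linw}}
\newcommand{\ew}{\operatorname{entw}}
\newcommand{\subw}{\operatorname{subw}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}

\title{Unbounded Gaps Between the Normal, Linear, and Entropic Widths of Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

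\begin{document}
\maketitle
\vspace{-1.5em}
\begin{abstract}
This note shows that the linear width of a hypergraph can exceed its normal width by an arbitrarily large factor, and that the entropic width can exceed the linear width by an arbitrarily large factor. The second statement holds even when linear functions over different fields may be combined. The separations previously known concern graphs, on which the factor is at most two. Both results come from a reduction that turns a violation of a linear inequality by a factor $\gamma$ into a width gap of $\gamma/56$. For the second result, we construct rank inequalities that hold over every field but are violated, by arbitrarily large factors, by the entropies of linear forms over $\Z/4\Z$.
\end{abstract}

\section{Introduction}

The cost of evaluating a conjunctive query is commonly measured by a width of its hypergraph. Marx \cite{marx13} introduced the submodular width, which is the worst case, over normalized polymatroids, of the largest bag value in a best tree decomposition. He proved that, under the exponential time hypothesis, a recursively enumerable class of hypergraphs gives a fixed-parameter tractable problem exactly when this width is bounded. Abo Khamis, Ngo, and Suciu \cite{panda} gave an algorithm whose running time has the submodular width as its exponent. They also considered the entropic width, in which only the functions that arise from actual data are allowed.

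Further restrictions give further widths. Modular functions give the adaptive width \cite{marx11}. The normal polymatroids \cite{bag}, also known as coverage functions, describe databases whose variables are tuples of independent coordinates. Rank functions of subspace arrangements describe databases that are vector spaces. The five widths satisfy
\begin{equation}
 \adw(\cH)\le\nw(\cH)\le\lw(\cH)\le\ew(\cH)\le\subw(\cH).
 \label{eq:chain}
\end{equation}
By a theorem in \cite{marx13}, they are bounded on the same classes of hypergraphs. Lanzinger, Merkl, and Suciu \cite{lms} recently separated these notions on graphs, and Bringmann and Gorbachev \cite{bg} gave separations between related widths of graphs.

Such separations are necessarily small, because on a graph of treewidth $k$ every width in \eqref{eq:chain} lies between $(k+1)/2$ and $k+1$. They leave open whether the simple databases just described determine the entropic width of every query up to a constant factor. This note answers the question in the negative at both steps: neither $\lw/\nw$ nor $\ew/\lw$ is bounded.

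Two difficulties have to be overcome. First, an inequality that distinguishes two classes of functions concerns a fixed list of sets, whereas a tree decomposition is free to avoid those sets. Second, although entropies have long been known to violate linear rank inequalities \cite{hrsv}, the familiar examples do so by a small factor. The lexicographic products of Blasiak, Kleinberg, and Lubetzky \cite{bkl} amplify the difference between fields of different characteristics. Their separation does not suffice here, since we allow the linear functions themselves to mix characteristics.

For the first difficulty, we place copies of the inequality at the points of a Boolean cube and apply an isoperimetric inequality of Talagrand \cite{tal}, in the robust form of Khot, Minzer, and Safra \cite{kms}. Hypergraphs built on the cube were used for a different purpose in \cite{cuts}. For the second, we express by a rank inequality the fact that $4=0$ implies $2=0$ in a field. This inequality uses the classical von Staudt construction and is similar in kind to the characteristic-dependent inequalities of \cite{bkl,dfz}. We then take its powers, as in \cite{bkl}, and find that the violation over $\Z/4\Z$ grows linearly with the exponent. Jafari and Khazaei \cite{jk} showed earlier that abelian groups can outperform mixtures of fields in secret sharing.

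\section{Main Result}

A polymatroid on a finite set $V$ is a monotone submodular function $h:2^V\to\mathbb R$ with $h(\varnothing)=0$. We write $h(X\mid Y)=h(X\cup Y)-h(Y)$ and omit braces around short lists of elements. Three classes of polymatroids are considered.
\begin{enumerate}
 \item The \emph{normal} functions are the nonnegative combinations of the functions $s_A$, $A\subseteq V$, where $s_A(X)=1$ if $X\cap A\ne\varnothing$ and $s_A(X)=0$ otherwise.
 \item The \emph{linear} functions form the closed convex cone generated by all rank functions $X\mapsto\dim\sum_{v\in X}W_v$. Here the $W_v$ are subspaces of a finite-dimensional space over a finite field, and the field may differ from one generator to another.
 \item The \emph{entropic} functions form the closed convex cone generated by all functions $X\mapsto H(Y_v:v\in X)$, where the $Y_v$ are random variables with finite ranges.
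\end{enumerate}
Each class contains the preceding one. Each is also closed under \emph{grouping}: if $h$ belongs to the class on $V$, and a possibly empty set $\phi(u)\subseteq V$ is given for each $u\in U$, then
\begin{equation}
 X\longmapsto h\Bigl(\bigcup_{u\in X}\phi(u)\Bigr)
 \label{eq:grouping}
\end{equation}
belongs to the class on $U$. This is immediate for the generators, and passes to sums and limits. In particular, a function can be extended to a larger ground set by ignoring the new elements.

Let $\cH$ be a hypergraph in which every vertex lies in an edge. A tree decomposition of $\cH$ is a tree with a set of vertices, called a bag, at each node. Every edge must be contained in a bag, and the bags containing any given vertex must form a subtree. A function $h$ is \emph{edge-dominated} if $h(e)\le1$ for every edge $e$. For a class $\cK$, define
\begin{equation}
 w_{\cK}(\cH)=\sup_{\substack{h\in\cK\\ \text{edge-dominated}}}\ \
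 \min_{\text{tree decompositions}}\ \ \max_{\text{bags }S}\ h(S).
 \label{eq:width}
\end{equation}
The three classes give $\nw$, $\lw$, and $\ew$, respectively.

\begin{theorem}
\label{thm:main}
There are a constant $c>0$ and two sequences of hypergraphs, in each of which the number $\nu$ of vertices tends to infinity, such that
\begin{align}
 \lw(\cH)&\ge c\,(\log\nu)^{1/4}\,\nw(\cH)&&\text{along the first sequence},\label{eq:main1}\\
 \ew(\cH)&\ge c\,(\log\log\nu)\,\lw(\cH)&&\text{along the second sequence}.\label{eq:main2}
\end{align}
\end{theorem}

The left-hand sides are witnessed by a multiple of a single rank function in characteristic two and by a multiple of a single entropy function. The theorem therefore remains true if the field is required to be fixed in characteristic two, or if the closures are omitted. Unbounded edge size is necessary: when all edges have at most $r$ vertices, the function $|X|/r$ is edge-dominated, and the widths agree within a factor $r$.

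Both statements follow from the next theorem.

\begin{theorem}
\label{thm:transfer}
Let $\cK$ and $\cK'$ be classes of polymatroids closed under nonnegative combinations and grouping. Let $B_1,\ldots,B_q$ and $E_1,\ldots,E_m$ be subsets of $U$, with repetitions allowed, and let $\lambda>0$. Suppose that
\begin{equation}
 \sum_{a=1}^q h(B_a)\le\lambda\sum_{j=1}^m h(E_j)
 \qquad\text{for every }h\in\cK\text{ on }U,
 \label{eq:valid}
\end{equation}
and that some $h_0\in\cK'$ on $U$ satisfies
\begin{equation}
 \sum_{a=1}^q h_0(B_a)=\gamma\lambda\sum_{j=1}^m h_0(E_j)>0.
 \label{eq:violated}
\end{equation}
Then there is a hypergraph $\cH$ with
\[
 w_{\cK'}(\cH)\ge\frac{\gamma}{56}\,w_{\cK}(\cH),
 \qquad
 2^{q^2}\le|V(\cH)|\le 2^{q^2+1}q^2|U|\,\lceil(\gamma\lambda+1)m\rceil .
\]
\end{theorem}

\begin{samepage}
The two applications have the following parameters, where $\sigma$ is an absolute constant.
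\begin{center}
\begin{tabular}{l l l l l}
\toprule
$\cK$ & $\cK'$ & Function $h_0$ & $q$ & $\gamma$\\
\midrule
normal & linear & bivariate polynomials of degree less than $d$ & $d^2$ & $(d+1)/4$\\
linear & entropic & $t$-fold tensors over $\Z/4\Z$ & $2^{O(t)}$ & $1+t/(2\sigma)$\\
\bottomrule
\end{tabular}
\end{center}
\end{samepage}
Theorem~\ref{thm:transfer} is proved in Section~\ref{sec:transfer}, and the two inequalities are constructed in Section~\ref{sec:inequalities}.

\section{From Violated Inequalities to Width Gaps}
\label{sec:transfer}

The idea is to attach copies of the sets $B_a$ to the directions of a cube. For a function in $\cK$, inequality \eqref{eq:valid} makes some direction cheap to cut, and repeated cuts give a good tree decomposition. For $h_0$, every direction is expensive. A decomposition could instead cut along many directions at a few points of the cube, as a majority function does. We arrange the copies so that cutting $k$ directions at one point has cost of order at least $\sqrt k$, and the following inequality then excludes any substantial saving.

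\subsection{An Oriented Isoperimetric Inequality}

For $z\in\{-1,1\}^n$, let $z^i$ be $z$ with coordinate $i$ reversed. The next lemma is the robust form of Talagrand's inequality \cite{tal,kms}. We include a proof by the standard noise-operator method in order to have an explicit constant.

\begin{lemma}
\label{lem:cube}
Let $f:\{-1,1\}^n\to\{-1,1\}$. Let $T_z\subseteq\{1,\ldots,n\}$ be sets such that $i\in T_z\cup T_{z^i}$ whenever $f(z)\ne f(z^i)$. Then
\[
 \sum_z\sqrt{|T_z|}\ge\frac{2^n}{\pi}\Var(f).
\]
\end{lemma}

\begin{proof}
Write $f=\sum_S\hat f(S)\chi_S$ with $\chi_S(z)=\prod_{i\in S}z_i$. For any function $u$, put $D_iu(z)=(u(z)-u(z^i))/2$. For $0<\rho<1$, define
\[
 f_\rho=\sum_S\rho^{|S|}\hat f(S)\chi_S,\qquad
 g=\sum_{S\ne\varnothing}\frac{\hat f(S)}{|S|}\chi_S
  =\int_0^1\bigl(f_\rho-\hat f(\varnothing)\bigr)\frac{d\rho}{\rho}.
\]
Fix $z$, and let $y$ have independent $\pm1$ coordinates with $\Ex y_i=\rho z_i$. Expanding $f$ gives
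\[
 \Ex\bigl[f(y)(y_i-\rho z_i)\bigr]=\frac{1-\rho^2}{\rho}\,z_iD_if_\rho(z).
\]
The variables $(y_i-\rho z_i)/\sqrt{1-\rho^2}$ are orthonormal, so Bessel's inequality yields $\sum_i(D_if_\rho(z))^2\le\rho^2/(1-\rho^2)$. Integration in $\rho$ now gives
\[
 \Bigl(\sum_i(D_ig(z))^2\Bigr)^{1/2}\le\int_0^1\frac{d\rho}{\sqrt{1-\rho^2}}=\frac\pi2 .
\]
By Parseval's identity, $\Var(f)=2^{-n}\sum_{z,i}D_if(z)D_ig(z)$. Only the cube edges on which $f$ changes contribute, and their two endpoints contribute equally. Charge each such edge, in direction $i$, to an endpoint $z$ with $i\in T_z$. The Cauchy--Schwarz inequality gives
\[
 \Var(f)\le2^{1-n}\sum_z\sum_{i\in T_z}|D_ig(z)|\le2^{-n}\pi\sum_z\sqrt{|T_z|}.\qedhere
\]
\end{proof}

\subsection{Construction of the Hypergraph}

Scale $h_0$ so that $\sum_jh_0(E_j)=m$. Next replace $U$ by $\bigcup_aB_a$, and each $E_j$ by its intersection with this set. Inequality \eqref{eq:valid} remains valid by \eqref{eq:grouping}, and we have
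\begin{equation}
 \sum_jh_0(E_j)\le m,\qquad \sum_ah_0(B_a)=\gamma\lambda m.
 \label{eq:normalized}
\end{equation}
Put
\[
 c_j=\max\{1,\lceil h_0(E_j)\rceil\},\qquad N=\lceil(\gamma\lambda+1)m\rceil .
\]
Then $\sum_jc_j\le2m$, every $c_j$ is at most $N$, and $h_0(u)\le N$ for every $u\in U$. For each $j$, partition $[N]=\{1,\ldots,N\}$ into $c_j$ blocks, each of size at most $\lceil N/c_j\rceil\le2N/c_j$. A \emph{gadget} is a copy of $U\times[N]$. Its edges are the nonempty sets $E_j\times I$, where $I$ is a block of the $j$th partition.

Let $n=q^2$, and arrange the $n$ directions of the cube in a $q\times q$ grid. Call the $2q$ rows and columns of the grid \emph{lines}. For a direction $i$ on a line $\ell$, let $\operatorname{pos}_\ell(i)\in\Z/q\Z$ be its position along the line. The indices of the sets $B_a$ are also read modulo $q$.

For each $z\in\{-1,1\}^n$, line $\ell$, and shift $s\in\Z/q\Z$, take a separate gadget $G_{z,\ell,s}$. Let $V_z$ be the union of the $2q^2$ gadgets at $z$. For a direction $i$, define the \emph{port}
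\begin{equation}
 P_{z,i}=\bigcup_{\ell\ni i}\ \bigcup_{s\in\Z/q\Z}
 \bigl(\text{the copy of }B_{\operatorname{pos}_\ell(i)+s}\times[N]\text{ in }G_{z,\ell,s}\bigr).
 \label{eq:port}
\end{equation}
Since the $B_a$ cover $U$, the ports at $z$ cover $V_z$. The hypergraph $\cH$ has vertex set $\bigcup_zV_z$ and three kinds of edges:
\begin{enumerate}
 \item the edges of all gadgets;
 \item all pairs of vertices in the same set $V_z$;
 \item all pairs $\{u,v\}$ with $u\in P_{z,i}$ and $v\in P_{z^i,i}$, for every $z$ and $i$.
\end{enumerate}
The number of vertices is within the bounds stated in Theorem~\ref{thm:transfer}.

\subsection{A Decomposition for Every Function in the First Class}

Let $h\in\cK$ be edge-dominated. In any gadget, the function $X\mapsto h(X\times[N])$ belongs to $\cK$ by grouping, and subadditivity gives $h(E_j\times[N])\le c_j$. Thus \eqref{eq:valid} implies $\sum_ah(B_a\times[N])\le2\lambda m$ in that gadget. As $i$ runs through a line $\ell$, the index $\operatorname{pos}_\ell(i)+s$ takes each value once. Summing over the gadgets at $z$ therefore gives
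\begin{equation}
 \sum_{i=1}^nh(P_{z,i})\le4n\lambda m\qquad\text{for every }z.
 \label{eq:portsum}
\end{equation}

We split the cube recursively. In a subcube $Q$ of dimension $k\ge1$, inequality \eqref{eq:portsum} and averaging over the $k$ free directions give a free direction $i(Q)$ such that
\[
 S_Q=\bigcup_{z\in Q}P_{z,i(Q)}\qquad\text{satisfies}\qquad h(S_Q)\le4n\lambda m\,\frac{2^k}{k}.
\]
Split $Q$ in this direction, and continue until single points remain. This gives a binary tree of subcubes. The bag at $Q$ is the union of the sets $S_{Q'}$ over the internal nodes $Q'\supseteq Q$. At the leaf $\{z\}$, we add $V_z$ to this union.

Edges of the first two kinds lie in leaf bags. For an edge of the third kind between $z$ and $z^i$, the smallest subcube in the tree containing both points is split in direction $i$, so its bag contains the edge. Now let $v\in V_z$. If $v$ lies in no $S_Q$, it occurs only at the leaf $\{z\}$. Otherwise, let $Q$ be the largest subcube with $v\in S_Q$. Then $z\in Q$, and $v$ occurs exactly at $Q$ and its descendants. We have therefore obtained a tree decomposition.

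The estimate $\sum_{k=1}^n2^k/k\le3\cdot2^n/n$ holds for $n\le3$ by inspection, and for larger $n$ by induction. Also $h(V_z)\le4n\lambda m\le2\lambda m\,2^n$ by \eqref{eq:portsum}. Every bag thus has value at most $12\lambda m\,2^n+2\lambda m\,2^n$, and
\begin{equation}
 w_{\cK}(\cH)\le14\lambda m\,2^n.
 \label{eq:upper}
\end{equation}

\subsection{A Function in the Second Class with No Good Decomposition}

Each gadget consists of $N$ copies of $U$. Identify all these copies with $U$, and define
\[
 h'(X)=\frac1{2N}\sum_{U'}h_0(X\cap U'),
\]
where $U'$ runs over the copies of $U$ in all gadgets. Then $h'\in\cK'$. A gadget edge $E_j\times I$ has value at most $h_0(E_j)/c_j\le1$. A single vertex has value at most $1/2$, so the other edges also have value at most one. Hence $h'$ is edge-dominated.

Consider any tree decomposition of $\cH$. The vertices of $V_z$ are pairwise adjacent, so by the Helly property of subtrees, $V_z$ is contained in the bag at some node $\tau(z)$. Choose a node $\tau_0$ such that each component of the tree minus $\tau_0$ contains $\tau(z)$ for at most half of the points $z$. Such a node exists as a weighted centroid. Let $S$ be its bag.

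Partition the cube by putting two points in the same part when their nodes lie in the same component. Each point with $\tau(z)=\tau_0$ forms a part by itself. No part contains more than half of the cube, so some union of parts contains between one third and two thirds of it. Let $f$ equal $1$ on this union and $-1$ elsewhere. Then $\Var(f)\ge8/9$.

Put $T_z=\{i:P_{z,i}\subseteq S\}$. Suppose that $f(z)\ne f(z^i)$, and that there are vertices $u\in P_{z,i}\setminus S$ and $v\in P_{z^i,i}\setminus S$. Neither $\tau(z)$ nor $\tau(z^i)$ is then $\tau_0$. All bags containing $u$ lie in the component of $\tau(z)$, and all bags containing $v$ lie in the component of $\tau(z^i)$. These components are different, although $\{u,v\}$ is an edge, which is a contradiction. Lemma~\ref{lem:cube} therefore applies and gives
\begin{equation}
 \sum_z\sqrt{|T_z|}\ge\frac8{9\pi}\,2^n\ge\frac{2^n}{4}.
 \label{eq:boundary}
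\end{equation}

If a line $\ell$ contains some $i\in T_z$, then $S$ contains the copy of $B_{\operatorname{pos}_\ell(i)+s}\times[N]$ in $G_{z,\ell,s}$ for every $s$. By \eqref{eq:normalized}, these $q$ gadgets contribute at least $\gamma\lambda m/2$ to $h'(S)$. The number of rows meeting $T_z$ times the number of columns meeting $T_z$ is at least $|T_z|$, so at least $2\sqrt{|T_z|}$ lines meet $T_z$. Consequently,
\begin{equation}
 h'(S)\ge\gamma\lambda m\sum_z\sqrt{|T_z|}\ge\frac{\gamma\lambda m}{4}\,2^n.
 \label{eq:lower}
\end{equation}
The decomposition was arbitrary, so this is a lower bound on $w_{\cK'}(\cH)$. Comparing it with \eqref{eq:upper} proves Theorem~\ref{thm:transfer}.

\section{Inequalities with Unbounded Violation}
\label{sec:inequalities}

\subsection{Normal Functions on an Affine Plane}

Coverage functions are known to approximate general submodular functions poorly; see, for example, \cite{sketch}. We need an example that is linear and has few sets $B_a$.

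Let $d\ge2$ be a power of two, let $q=d^2$, and let $U=\F_q^2$. Fix an additive subgroup $G\subseteq\F_q$ of order $d$. Let $B_1,\ldots,B_q$ be the cosets of $G\times G$, and let $E_1,\ldots,E_m$ be the $m=q(q+1)$ affine lines. We claim that every normal function satisfies
\begin{equation}
 \sum_ah(B_a)\le\frac2{q+1}\sum_jh(E_j).
 \label{eq:plane}
\end{equation}
It suffices to consider $h=s_A$ with $A\ne\varnothing$. Put $x=|A|/q$. The cosets are disjoint, so the left-hand side is at most $q\min\{1,x\}$. Let $Y$ be the number of points of $A$ on a uniformly random line. Each point lies on $q+1$ lines and each pair of points on one line, so $\Ex Y=x$ and $\Ex[Y(Y-1)]\le x^2$. Therefore
\[
 \frac1m\sum_js_A(E_j)=\Pr(Y>0)\ge\frac{(\Ex Y)^2}{\Ex Y^2}\ge\frac{x}{1+x}\ge\frac12\min\{1,x\},
\]
which proves \eqref{eq:plane}.

Let $h_0(X)$ be the rank of the evaluation map on $X$, defined on the bivariate polynomials over $\F_q$ of total degree less than $d$. This function is linear. On a line, the polynomials restrict to all univariate polynomials of degree less than $d$, so $h_0(E_j)=d$. No nonzero polynomial in the space vanishes on a $d\times d$ grid, so $h_0(B_a)=d(d+1)/2$. Thus \eqref{eq:violated} holds with $\gamma=(d+1)/4$. The hypergraph supplied by Theorem~\ref{thm:transfer} has $\log\nu=\Theta(d^4)$, which proves \eqref{eq:main1}.

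\subsection{A Rank Inequality Valid over Every Field}

Let $U_0$ consist of the following twelve vectors of $\Z^3$:
\begin{gather*}
 e_1=(1,0,0),\qquad e_2=(0,1,0),\qquad w=(1,1,0),\\
 a_j=(j,0,1)\quad(0\le j\le4),\qquad b_j=(j,1,1)\quad(1\le j\le4).
\end{gather*}
Any three members of the frame $F=\{e_1,e_2,a_0,b_1\}$ form a basis of $\Z^3$. The other eight vectors are constructed in the order $w,a_1,b_2,a_2,b_3,a_3,b_4,a_4$. Each new vector $p$ is the intersection of two earlier lines $xy$ and $x'y'$, as listed in Table~\ref{tab:steps}.

\begin{table}[ht]
\centering
\caption{The eight construction steps}
\label{tab:steps}
\smallskip
\begin{tabular}{l c c l}
\toprule
$p$ & $x,\ y$ & $x',\ y'$ & Relations\\
\midrule
$w$ & $e_1,\ e_2$ & $a_0,\ b_1$ & $w=e_1+e_2=-a_0+b_1$\\
$a_j\ \ (1\le j\le4)$ & $b_j,\ e_2$ & $a_0,\ e_1$ & $a_j=b_j-e_2=a_0+je_1$\\
$b_{j+1}\ \ (1\le j\le3)$ & $a_j,\ w$ & $b_1,\ e_1$ & $b_{j+1}=a_j+w=b_1+je_1$\\
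\bottomrule
\end{tabular}
\end{table}

In every step, $\{y,x',y'\}$ is a basis of $\Z^3$. The listed relations show that
\begin{equation}
 \langle x,y\rangle=\langle p,y\rangle,\qquad
 \langle x',y'\rangle=\langle p,y'\rangle,\qquad
 \{p,y,y'\}\text{ is a basis of }\Z^3,
 \label{eq:steps}
\end{equation}
where angle brackets denote the integer span. In particular, over every field the two lines meet exactly in the span of $p$.

For a polymatroid $h$ on $U_0$, define the defect
\begin{align}
 \delta(h)={}&\sum_{f\in F}\Bigl[h(f\mid F\setminus f)+\sum_{g\in F\setminus f}h(g)-h(F\setminus f)\Bigr]\notag\\
 &+\sum_{\text{steps}}\bigl[h(p\mid x,y)+h(x\mid p,y)+h(p\mid x',y')\bigr].
 \label{eq:defect}
\end{align}
This is a linear expression in $h$. Its conditional terms and its differences $\sum_{g\in F\setminus f}h(g)-h(F\setminus f)$ are nonnegative, so each of them is at most $\delta(h)$.

\begin{lemma}
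\label{lem:rank}
There is a positive integer $C$ such that every linear function $h$ on $U_0$ satisfies
\begin{equation}
 h(a_0,a_2)\le h(a_0,a_4)+C\,\delta(h).
 \label{eq:rank}
\end{equation}
\end{lemma}

\begin{proof}
It suffices to consider the rank function of subspaces $W_p$, $p\in U_0$, over a field $\F$. Write $\delta=\delta(h)$. All implied constants below are independent of the field and of the subspaces.

We use the subspace metric $\dist(P,Q)=\dim(P+Q)-\dim(P\cap Q)$. Adding a fixed subspace to both arguments, or intersecting both with a fixed subspace, does not increase the distance. Write $P\approx Q$ if $\dist(P,Q)=O(\delta)$. This relation is preserved by a bounded number of sums and intersections. We show that the given arrangement is close to an exact model of the twelve vectors.

\emph{The frame.} For each $f\in F$, definition \eqref{eq:defect} gives $\sum_{g\in F\setminus f}h(g)=h(F)+O(\delta)$. The four frame subspaces therefore have the same dimension up to $O(\delta)$. The space
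\[
 D_0=W_{b_1}\cap(W_{e_1}+W_{e_2}+W_{a_0})
\]
has codimension at most $\delta$ in $W_{b_1}$. Choose linear maps $\pi_1,\pi_2,\pi_3$ from $D_0$ to $W_{e_1},W_{e_2},W_{a_0}$, respectively, with $\pi_1u+\pi_2u+\pi_3u=u$ for all $u\in D_0$.

The kernel of $\pi_1$ lies in $W_{b_1}\cap(W_{e_2}+W_{a_0})$, which has dimension at most $\delta$. The same bound holds for $\pi_2$ and $\pi_3$. The addition map on the external direct sum $W_{e_1}\oplus W_{e_2}\oplus W_{a_0}$ also has a kernel of dimension at most $\delta$. Hence the map
\[
 \iota(u_1,u_2,u_3)=\pi_1u_1+\pi_2u_2+\pi_3u_3
\]
on $D_0^3$ has a kernel of dimension at most $4\delta$. Let $D$ be a complement in $D_0$ to the sum of the three coordinate projections of this kernel. Then $D$ has codimension at most $12\delta$ in $D_0$, and $\iota$ is injective on $D^3$.

Put $k=\dim D$. For $p=(p_1,p_2,p_3)\in U_0$, define
\[
 M_p=\{\iota(p_1u,p_2u,p_3u):u\in D\}.
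\]
The arrangement $(M_p)$ is a direct sum of $k$ copies of the configuration $U_0$ over $\F$. For $f\in F$, we have $M_f\subseteq W_f$ and $\dim W_f=k+O(\delta)$. Thus $W_f\approx M_f$.

\emph{The construction steps.} Consider a step, and assume that each of $x,y,x',y'$ satisfies $W_\bullet\approx M_\bullet$. By \eqref{eq:steps},
\[
 (W_x+W_y)\cap(W_{x'}+W_{y'})\approx(M_x+M_y)\cap(M_{x'}+M_{y'})=M_p.
\]
Since $h(p\mid x,y)$ and $h(p\mid x',y')$ are at most $\delta$, a subspace of codimension at most $2\delta$ in $W_p$ lies in the left-hand side. Hence $W_p\cap M_p$ has codimension $O(\delta)$ in $W_p$. On the other hand, $h(x\mid p,y)\le\delta$ gives
\[
 \dim W_p\ge h(p,y)-h(y)\ge h(x,y)-\delta-h(y)\ge k-O(\delta).
\]
As $\dim M_p=k$, it follows that $W_p\approx M_p$. After eight steps, this holds for every $p\in U_0$.

Finally, $M_{a_0}+M_{a_j}$ has dimension $k$ if $j=0$ in $\F$, and dimension $2k$ otherwise. In a field, $2=0$ if and only if $4=0$. The dimensions for $j=2$ and $j=4$ are therefore equal, and $h(a_0,a_2)=h(a_0,a_4)+O(\delta)$.
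\end{proof}

Expand \eqref{eq:rank} and move the negative terms to the left. We obtain fixed finite lists $\cB$ and $\cE$ of subsets of $U_0$, with repetitions, such that
\begin{equation}
 \sum_{B\in\cB}h(B)\le\sum_{E\in\cE}h(E)\qquad\text{for every linear }h.
 \label{eq:base}
\end{equation}
The list $\cB$ contains $B_*=\{a_0,a_2\}$ once, and $\cE$ contains $\{a_0,a_4\}$ once. All other entries come from \eqref{eq:defect}.

\subsection{Powers of the Inequality}

For every $t\ge1$ and every linear function $h$ on $U_0^t$, we have
\begin{equation}
 \sum_{B_1,\ldots,B_t\in\cB}h(B_1\times\cdots\times B_t)
 \le\sum_{E_1,\ldots,E_t\in\cE}h(E_1\times\cdots\times E_t).
 \label{eq:power}
\end{equation}
Indeed, fix arbitrary subsets of $U_0$ in all positions but one. As a function of the set in the remaining position, the value of $h$ on the product is a grouping of $h$. It is therefore linear and satisfies \eqref{eq:base}. We may thus replace the sum over $\cB$ by the sum over $\cE$ in one position at a time, without decreasing the total. After $t$ replacements we obtain \eqref{eq:power}.

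\subsection{Entropy over the Integers Modulo Four}

Let $R=\Z/4\Z$, and reduce the vectors of $U_0$ modulo four, while keeping them as twelve distinct labels. Call a set $X\subseteq U_0$ \emph{free of rank $r(X)$} if its span is generated by $r(X)$ members of some basis of $R^3$.

By \eqref{eq:steps} and the basis property of the frame, every set occurring in \eqref{eq:defect} is free, and the expression \eqref{eq:defect} vanishes when evaluated at these ranks. The set $\{a_0,a_4\}$ is free of rank one, since $a_4=a_0$ in $R^3$. The only entry of the two lists that is not free is $B_*$, whose span is generated by $a_0$ and $2e_1$. Consequently, for an absolute constant $\sigma$,
\begin{equation}
 \sum_{E\in\cE}r(E)=\sigma,\qquad
 \sum_{B\in\cB,\ B\ne B_*}r(B)=\sigma-1.
 \label{eq:sigma}
\end{equation}

Let $\xi$ be a uniformly random homomorphism from $(R^3)^{\otimes t}$ to $R$. To the element $(p_1,\ldots,p_t)\in U_0^t$, assign the random variable $\xi(p_1\otimes\cdots\otimes p_t)$. Let $h_t$ be the entropy function of these variables, in bits.

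The variables indexed by a set $X$ are equivalent to the restriction of $\xi$ to the subgroup $\Lambda_X$ generated by the corresponding tensors. Homomorphisms to $R$ are the characters of these groups, and every character of a subgroup extends to the whole group. The restriction is therefore uniform on a set of size $|\Lambda_X|$, and
\[
 h_t(X)=\log_2|\Lambda_X|.
\]

Consider a product $X=X_1\times\cdots\times X_t$ of entries of the lists. Suppose that exactly $j$ factors equal $B_*$, and let $\rho$ be the product of the ranks of the other factors. In each position choose a basis of $R^3$ adapted to that factor, using $(a_0,e_1,e_2)$ for $B_*$. Then $\Lambda_X$ is generated by multiples of distinct members of the tensor basis. The multiplier is $2^i$, where $i$ is the number of $B_*$ positions in which $e_1$ is chosen. There are $\rho$ generators with $i=0$, each of order four, and $j\rho$ generators with $i=1$, each of order two. The others vanish. Hence
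\begin{equation}
 h_t(X)=(2+j)\rho .
 \label{eq:productentropy}
\end{equation}

By \eqref{eq:sigma} and \eqref{eq:productentropy}, the right-hand side of \eqref{eq:power} at $h_t$ equals $2\sigma^t$. Its left-hand side equals
\[
 \sum_{j=0}^t\binom tj(\sigma-1)^{t-j}(2+j)=2\sigma^t+t\sigma^{t-1}.
\]
Thus the entropy function $h_t$ violates the linear rank inequality \eqref{eq:power} by the factor
\begin{equation}
 \gamma=1+\frac{t}{2\sigma}.
 \label{eq:gamma}
\end{equation}
Apply Theorem~\ref{thm:transfer} with $\lambda=1$, $q=|\cB|^t$, $m=|\cE|^t$, and $|U|=12^t$. The resulting hypergraph has $\log\log\nu=\Theta(t)$ and $\ew(\cH)\ge(\gamma/56)\lw(\cH)$. This proves \eqref{eq:main2} and completes the proof of Theorem~\ref{thm:main}.

The same calculation has a consequence that does not involve hypergraphs. If a linear function $g$ satisfies $h_t/\kappa\le g\le h_t$ on all sets, then applying \eqref{eq:power} to $g$ gives $\kappa\ge1+t/(2\sigma)$. Entropy functions therefore cannot be approximated by linear functions within any constant factor, even when the random variables are homomorphic images of a uniform element of an abelian group of exponent four.

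\section{Conclusion}

The normal, linear, and entropic widths are bounded on the same classes of hypergraphs, but no two of them agree up to a constant factor. In particular, databases built from independent coordinates or from vector spaces do not determine the entropic width even approximately in this sense. The rates in Theorem~\ref{thm:main} are lower bounds only, and we have not determined the true growth of either ratio. The construction also does not decide whether abelian groups suffice to approximate the entropic width within a constant factor. By Theorem~\ref{thm:transfer}, a negative answer would follow from inequalities that hold for all abelian groups and are violated by general entropies by unbounded factors.

\section*{Disclosure of AI Usage}

This note, including its proofs, was produced by an AI model. No step of the argument depends on a computer calculation.

\end{document}
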